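\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\CT}{\mathcal T}
\newcommand{\CM}{\mathcal M}
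\newcommand{\RH}{\mathrm H}

\begin{document}

\title[Uniqueness over all local fields]{Uniqueness of the Ginzburg--Rallis Model and Its Analogues over All Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove multiplicity one for the Ginzburg--Rallis model and for the six other non-reductive models of Wan and Zhang, including the one on $E_7$. The result holds over every local field, Archimedean or not and of any characteristic, and includes the quaternionic and unitary forms. One argument treats all the models. Over non-Archimedean fields we also prove Ext-vanishing and multiplicity one for standard modules. As a consequence, the identity $m(\pi)+m(\pi_D)=1$ conjectured by Jiang holds for all generic representations of $p$-adic $\GL_6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ginzburg and Rallis \cite{GR} proposed to detect the central value of the exterior cube $L$-function of $\GL_6$ by a period integral. Let $F$ be a local field and $\psi$ a nontrivial additive character of $F$. The local counterpart of their period is a linear functional that transforms by the character
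\[
\begin{pmatrix}a&&\\&a&\\&&a\end{pmatrix}\begin{pmatrix}1&b&d\\&1&c\\&&1\end{pmatrix}\longmapsto \chi_1(\det a)\,\psi(\operatorname{tr}(b+c)),
\]
where all blocks have size two and $\chi_1$ is a character of $F^\times$. This is one of seven models that Wan and Zhang \cite{WZ} obtain from the trilinear model of $\GL_2$ by Whittaker induction. They can all be described as follows.

Start with a quasi-split connected reductive $F$-group whose center $Z$ is an induced torus (possibly trivial), and fix a pinning over $F$ with maximal torus $T$. Assume that its Dynkin diagram, together with a Galois-stable set $A=\{\alpha_1,\alpha_2,\alpha_3\}$ of simple roots, appears in the following table. The numbering of nodes is Bourbaki's, and $D_3=A_3$.
\[
\begin{array}{l|l|l|l}
\text{type}&\text{nodes in }A&\text{examples}&\text{model in \cite{WZ}}\\ \hline
A_5&1,3,5&\GL_6,\ \mathrm{GU}_6&4,\ 5\\
C_5&1,3,5&\mathrm{GSp}_{10}&6\\
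C_3\times A_1&1,3\text{ and the }A_1&\mathrm{GSp}_6\times\GL_2&7\\
D_n\times A_1,\ n\ge3&n-1,n\text{ and the }A_1&\mathrm{GSO}_8\times\GL_2&8\\
D_6&1,3,5&\mathrm{GSO}_{12}&9\\
E_7&2,5,7&\text{adjoint }E_7&10
\end{array}
\]
Let $P=LU$ be the standard parabolic subgroup whose Levi factor has simple roots $A$. The pinning gives three commuting homomorphisms $\varphi_1,\varphi_2,\varphi_3$ from $\SL_2$ to $L$. Put $\varphi=\varphi_1\varphi_2\varphi_3$ and $H_0=Z\cdot\varphi(\SL_2)$, so that $H_0/Z=\PGL_2$. Fix a generic $H_0$-invariant homomorphism $f:U\to\mathbb G_a$ defined over $F$; it is described in Section \ref{ss:roots}.

A quaternion algebra $D$ over $F$, split or not, gives a class in $\RH^1(F,H_0/Z)$. Twist all the data by this class, and call the resulting group $G$. For example, $\GL_6$ becomes $\GL_3(D)$. For any character $\chi_0$ of $H_0(F)$, not necessarily unitary, define
\[
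H=H_0\ltimes U,\qquad \chi(h_0u)=\chi_0(h_0)\psi(f(u)),\qquad m(\pi)=\dim\Hom_{H(F)}(\pi,\chi).
\]
Including the full center in $H$ does not affect the uniqueness problem. Representations are complex and smooth. If $F$ is Archimedean, they are Casselman--Wallach representations and functionals are continuous.

\begin{thm}[Local uniqueness]\label{thm:main}
Let $F$ be any local field and let $(G,H,\chi)$ be any of the triples above. Then $m(\pi)\le1$ for every irreducible admissible representation $\pi$ of $G(F)$.
\end{thm}

For $\GL_3(D)$ in characteristic zero, this is due to Nien \cite{Ni} ($F$ $p$-adic, $D$ a division algebra), to Jiang, Sun and Zhu \cite{JSZ} ($F$ Archimedean), and to Jiang, Li and Xi \cite{JLX} ($F$ $p$-adic, $D$ split). Recently Ge, Mukherjee and Zhai \cite{GMZ} treated $\mathrm{GU}_6$ in characteristic zero. Ge \cite{Ge} treated the split forms of Models 6--10 over $p$-adic fields, using for $E_7$ an enumeration of $52\,416$ relative positions. The series $D_n\times A_1$ is a similitude version of a Bessel model; for orthogonal groups see \cite{Me} and the references there. Outside that series, Theorem \ref{thm:main} appears to be new in three situations:
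\begin{itemize}
\item in positive characteristic, already for $\GL_6$;
\item over $\mathbb R$ and $\BC$, for the types $C_5$, $C_3\times A_1$, $D_6$ and $E_7$;
\item over $p$-adic fields, for the non-split forms of these four types.
\end{itemize}

For non-Archimedean $F$ we prove more. After twisting by a character of $G(F)$, we may assume that $\chi_0$ is unitary. Let $Q=M_QN_Q$ be a standard parabolic $F$-subgroup. Let $\tau$ be an irreducible tempered representation of $M_Q(F)$ on which $Z(F)$ acts by $\chi_0$. Let $\lambda$ be a real exponent, trivial on $Z$, in the \emph{closed} positive chamber of $Q$. Write $I(\tau,\lambda)$ for the normalized induction of $\tau_\lambda$.

\begin{thm}[Standard modules]\label{thm:std}
Let $F$ be non-Archimedean, of any characteristic, and let $I=I(\tau,\lambda)$.
\begin{enumerate}
\item $\operatorname{Ext}^i_{H(F)}(I,\chi)=0$ for $i>0$, in the category of smooth representations on which $Z(F)$ acts by $\chi_0$.
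\item $m(I)\le1$.
\item If $F$ has characteristic zero, then $m(I(\tau,\lambda))=m(I(\tau,0))$.
\end{enumerate}
\end{thm}

Statements of this kind for the Gan--Gross--Prasad models go back to M\oe glin and Waldspurger \cite{MW}; see \cite{Pr2,Ch} for the homological side. A vanishing theorem for certain standard modules induced from $E_6$ appears in \cite{Ge}.

An irreducible generic representation of $\GL_6(F)$ has the form $\pi=\rho_1|\det|^{s_1}\times\dots\times\rho_r|\det|^{s_r}$, with $\rho_i$ unitary discrete series and $s_1\ge\dots\ge s_r$. For $D$ a division algebra, let $\pi_D$ be the corresponding product of Jacquet--Langlands transfers. It is taken to be zero if some block has odd size.

\begin{cor}\label{cor:jiang}
Let $F$ be a $p$-adic field. Then $m(\pi)+m(\pi_D)=1$ for every irreducible generic representation $\pi$ of $\GL_6(F)$ with central character $\chi_1^2$.
\end{cor}

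This identity was conjectured by Jiang \cite{Ji}; we use the formulation of \cite[Conjecture 1.1]{W1}. Wan proved it for tempered $\pi$ \cite{W1} and for generic $\pi$ with $\pi_D\ne0$ \cite{W2}. His argument in the remaining case assumes the holomorphic continuation of certain Jacquet integrals. See \cite{Wg} for recent results on induction from $P$. We do not address the epsilon dichotomy, nor the three reductive models of \cite{WZ}, two of which are studied in \cite{Ge2}.

We now describe the method. Like \cite{JLX} and \cite{Ge}, we combine the Gelfand--Kazhdan criterion with the nilpotence of the conormal directions to the support of a matrix coefficient \cite{Ai,AGS}. We give a short proof of this nilpotence that is valid in every characteristic. It makes the support tangent to the center of $L$, as in \cite{AGK}, and this separates the usual compatibility condition into a left and a right condition. A positivity argument with the minuscule coweight $\frac12(\alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee)$ then leaves at most four Bruhat cells, even for $E_7$.

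The criterion gives Theorem \ref{thm:main} for unitary representations and for Archimedean fields. For the other representations we do not use a dualizing involution, which is not available for all our groups. Instead, Theorem \ref{thm:std}(1) allows us to deform a standard module to a unitary representation without lowering its multiplicity.

Section \ref{sec:prelim} collects facts about roots and supports. Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to Theorem \ref{thm:std} and three propositions. The propositions are proved in Sections \ref{sec:open}, \ref{sec:cells} and \ref{sec:strata}. Theorem \ref{thm:std} and Corollary \ref{cor:jiang} are proved in Section \ref{sec:std}.

\section{Roots, Distributions and Supports}\label{sec:prelim}

We often write an $F$-group for its group of $F$-points. Root computations take place over a separable closure, where $G$ is identified with its quasi-split form. Since $Z$ is an induced torus, the maps $G\to G/Z$, $T\to T/Z$ and $H_0\to H_0/Z$ are smooth and surjective on $F$-points. In particular, the differentials of the simple roots are linearly independent on $\ft$ in every characteristic.

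\subsection{The anti-involution and the roots}\label{ss:roots}
Let $\Phi$, $\Delta$ and $W$ be the roots, the simple roots and the Weyl group, and write $s_m=s_{\alpha_m}$. Define two coweights $\mu$ and $h$ by
\[
\mu=\tfrac12(\alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee),\qquad \alpha_m(h)=0,\qquad \delta(h)=2\quad(\delta\in\Delta\setminus A).
\]
We call $\beta(h)$ the \emph{degree} of $\beta$, and put $\Phi_e=\{\beta\in\Phi:\beta(\mu)=e\}$. The table shows the following.
\begin{itemize}
\item $\Phi=\Phi_{-1}\sqcup\Phi_0\sqcup\Phi_1$.
\item A root of $\Delta\setminus A$ is either orthogonal to $A$ or a \emph{link}. A link $\gamma$ satisfies $\gamma(\alpha_i^\vee)=\gamma(\alpha_j^\vee)=-1$ and $\gamma(\alpha_k^\vee)=0$ for some ordering $i,j,k$ of $1,2,3$.
\item There are one or two links. If there are two, they are orthogonal and have exactly one common neighbor in $A$.
\end{itemize}

The degree two quotient of $U$ is a sum of $L$-modules. There is a line $\fg_\delta$ for each simple root $\delta\perp A$. For each link there is a tensor product $V_i\otimes V_j$ of standard representations, with roots $\gamma,\gamma+\alpha_i,\gamma+\alpha_j,\gamma+\alpha_i+\alpha_j$. The form $f$ is a linear form on this quotient. It is nonzero on each line, and it is a nonzero multiple of the determinant pairing on each $V_i\otimes V_j$. Thus $f$ is nonzero exactly on the root spaces indexed by
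\[
\Psi=\{\delta\in\Delta:\delta\perp A\}\cup\{\gamma+\alpha_m:\gamma\text{ a link adjacent to }\alpha_m\}.
\]
Such forms exist over $F$, and the center $Z(L)(F)$ permutes them transitively.

Let $\sigma_0$ be the transposition attached to the pinning. It is the anti-involution that fixes $T$ pointwise and transposes each simple root $\SL_2$. Put $\sigma=\Ad\varphi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\circ\sigma_0$. Then $\sigma$ fixes $Z(L)$ pointwise, $\sigma(\varphi_m(x))=\varphi_m(x^{-1})$, and $\sigma(P)=\bar P=L\bar U$. It commutes with conjugation by $H_0$, so it is defined over $F$ for every $D$. Write
\[
H^\sigma=H_0\bar U,\qquad f^\sigma=f\circ\sigma,\qquad\chi^\sigma=\chi\circ\sigma.
\]
Every element of $D^\times$ is conjugate to its image under the main involution $x\mapsto\bar x$. Hence every $h_0\in H_0(F)$ is conjugate to $\sigma(h_0)$, and $\chi^\sigma=\chi_0$ on $H_0(F)$.

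The pairs $(H,\chi)$ and $(H^\sigma,\chi^\sigma)$ are conjugate under $G(F)$. Indeed, if $w_0$ is the longest element, then $w_0s_1s_2s_3$ preserves $A$ and carries $U$ to $\bar U$. In the quasi-split form it has a rational lift that permutes the $\varphi_m$. This lift centralizes $H_0$, so it is rational for every $D$. An element of $Z(L)(F)$ then matches the characters.

Let $J_c$ be the sum of the root spaces of degree $c$ in $\Phi_1$, and let $\bar J_c$ be the sum of the opposite root spaces.

\begin{lem}\label{lem:roots}
\begin{enumerate}
\item Every positive root in $\Phi_0$ is a sum of elements of $\Psi$. Every root in $\Phi_1$ of positive degree is $\gamma+\alpha_i+\alpha_j$, for some link $\gamma$, plus a sum of elements of $\Psi$.
\item $\dim J_c=\dim J_{-c}$.
\item For $c\ge0$, the pairing $f^\sigma([X,Y])$ embeds $\bar J_{c+2}$ in the dual of $J_c$.
\end{enumerate}
\end{lem}

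\begin{proof}
Work first in the complex Lie algebra with the same roots. The set $\Psi$ is linearly independent, and no difference of two of its elements is a root. By counting, its coroots span the orthogonal complement of the components of $\mu$ in the simple factors. So $h=\sum_{\beta\in\Psi}c_\beta\beta^\vee$. Then $e=\sum_\Psi e_\beta$, $h$ and $\sum_\Psi c_\beta e_{-\beta}$ form an $\mathfrak{sl}_2$-triple commuting with $\mu$. This gives (2). It also shows that, in each eigenspace of $\mu$, the map $\operatorname{ad}e$ sends degree $c\geq 0$ onto degree $c+2$. Hence (1) holds, and $\dim J_{c+2}\le\dim J_2\le2$.

The matrix in (3) has its rows indexed by the roots $\beta$ of $J_{c+2}$ and its columns by the roots $\beta'$ of $J_c$. An entry is nonzero exactly when $\beta-\beta'\in\Psi$. This holds in every characteristic: $\beta+\beta'$ is not a root, so the structure constant is $\pm1$. There are at most two rows. Since $\Psi$ is linearly independent, two rows have at most one nonzero column in common. So the rank depends only on the positions of the nonzero entries. These are the same as for the surjective map $\operatorname{ad}e$ over $\BC$.
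\end{proof}

Put $\Inv(w)=\{\beta>0:w\beta<0\}$. The \emph{support} of $w$ is the set of simple roots in a reduced word for $w$. Part (1) of the next lemma is the familiar description of minuscule elements (cf.\ \cite{St}).

\begin{lem}\label{lem:weyl}
Let $w=s_{\delta_n}\cdots s_{\delta_1}$ be reduced, with $\Inv(w)\subset\Phi_{-1}$.
\begin{enumerate}
\item We have $\delta_r(\mu+\delta_1^\vee+\dots+\delta_{r-1}^\vee)=-1$ for all $r$, and $w\mu=\mu+\sum_r\delta_r^\vee$. Every connected component of the support contains a link, and every link in the support belongs to $\Inv(w)$.
\item If also $\Inv(w^{-1})\subset\Phi_{-1}$, then $w$ is a product of reflections in distinct links.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inversions are the roots $s_{\delta_1}\cdots s_{\delta_{r-1}}\delta_r$, so the formulas follow by induction. The first letter from a given component must have value $-1$ on $\mu$, so it is a link. No neighbor of a link $\gamma$ can precede its first occurrence, since the value of $\gamma$ would drop below $-1$. So the corresponding inversion is $\gamma$ itself.

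(2) If $\beta\in\Inv(w^{-1})$, then $-w^{-1}\beta\in\Inv(w)$. Thus $\beta(\mu)=-1$ and $\beta(w\mu)=1$. These roots $\beta$ have the same span as the support. So every root of the support vanishes on
\[
\mu+w\mu=\sum_m\alpha_m^\vee+\sum_\delta n_\delta\delta^\vee,
\]
where $n_\delta$ counts the occurrences of $\delta$. For a link $\gamma$ in the support, this says
\begin{equation}\label{eq:link}
2n_\gamma=2+\sum_{\delta\ne\gamma}n_\delta|\gamma(\delta^\vee)|.
\end{equation}
Suppose that a component $S$ of the support has more than one node. Then $n_\gamma\ge2$ for each link $\gamma\in S$. Let $A_S$ consist of the $\alpha_m$ that lie in $S$ or are adjacent to $S$, and put
\[
v=\sum_{\delta\in S}n_\delta\delta^\vee+\sum_{\alpha\in A_S}\alpha^\vee.
\]
Then $\delta(v)=0$ for $\delta\in S$. A root $\alpha\in A_S\setminus S$ is adjacent to a link $\gamma\in S$, so $\alpha(v)\le2-n_\gamma\le0$. Thus $v$ is a nonzero positive combination of simple coroots, and each of them has nonpositive inner product with $v$. This contradicts $(v,v)>0$. So each component is a single link $\gamma$, and \eqref{eq:link} gives $n_\gamma=1$.
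\end{proof}

\subsection{Tangent spaces of supports}
For a subset $S$ of an $F$-analytic manifold and $g\in S$, let $\CT_g(S)$ be the common kernel of the differentials $d\phi_g$, where $\phi$ runs over the $F$-analytic functions near $g$ that vanish on $S$. A submersion $\rho$ is locally a projection, so
\begin{equation}\label{eq:pull}
\CT_x(\rho^{-1}S)=d\rho_x^{-1}\bigl(\CT_{\rho(x)}(S)\bigr).
\end{equation}
We identify $T_gG$ with $\fg$ by right translation. A \emph{coefficient} is a generalized function $g\mapsto\langle\ell,\pi(g)\ell'\rangle$ on $G$, where $\pi$ has finite length and $\ell,\ell'$ are linear functionals on $\pi,\pi^\vee$. Coefficients are stable under sums and under $\sigma$.

Over $p$-adic fields the next lemma follows from \cite{Ai} and \cite{AGS}. Our proof adapts the ideas of \cite{Ai} and of Howe \cite{Ho} so as to avoid the exponential map. The Archimedean case is classical.

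\begin{lem}\label{lem:nil}
Let $\xi$ be a coefficient and let $g\in\supp\xi$. If $\phi$ is analytic near $g$ and vanishes on $\supp\xi$, then $\eta=d\phi_g$ vanishes on a Borel subalgebra of $\fg\otimes\bar F$.
\end{lem}

\begin{proof}
Let $F$ be Archimedean. Near $g$ we have $\phi^n\xi=0$ for some $n\ge1$; take $n$ minimal. For each homogeneous invariant polynomial $p$ on $\fg^*$ of positive degree, $\xi$ is killed by a bi-invariant operator $\mathcal D$ whose symbol is a power $p^r$. If $\mathcal D$ has order $d$, then $0=\phi^{n+d-1}\mathcal D\xi$ is a nonzero constant times $p^r(d\phi)\phi^{n-1}\xi$. Minimality forces $p(\eta)=0$. Hence $\eta$ is nilpotent.

Let $F$ be non-Archimedean, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue cardinality $q$. In this proof take $\psi$ of conductor $\mathcal O$. Choose a lattice $\mathcal L\subset\fg$ and a chart $\kappa$ at $1$ with $\kappa(1)=0$ and $d\kappa_1=\mathrm{id}$. For large $n$, the set $K_n=\kappa^{-1}(\varpi^n\mathcal L)$ is a subgroup, on which $\kappa$ is additive up to $O(q^{-2n})$.

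Fix $m\ge1$. There are arbitrarily large $n$, and points $g'\in\supp\xi$ arbitrarily close to $g$, such that $\xi(1_{K_ng'})\ne0$. For $n$ large and $g'$ close to $g$,
\[
\varrho(k):=\psi\bigl(\varpi^{-n-m}\eta(\kappa(k))\bigr)=\psi\bigl(\varpi^{-n-m}\phi(kg')\bigr)\qquad(k\in K_n),
\]
and $\varrho$ is a character of $K_n$. The right side equals $1$ when $kg'\in\supp\xi$. So $\xi$ does not vanish on the function $kg'\mapsto\varrho(k)$. Therefore $\varrho^{-1}$ occurs in $\pi|_{K_n}$.

The representation $\pi$ is generated by its vectors fixed by some open compact subgroup $K$. Hence $\varrho$ is trivial on $K_n\cap xKx^{-1}$ for some $x\in G$. Let $P_0$ be a minimal parabolic subgroup. By the Cartan decomposition, $x=cac'$, where $c,c'$ lie in a fixed compact set $C$ and $a$ lies in the cone of a maximal split torus on which $a^{-1}$ does not expand $P_0$. For $n$ large, independently of $x$, this gives $K_n\cap cP_0c^{-1}\subset xKx^{-1}$. So $\varrho$ is trivial on $K_n\cap cP_0c^{-1}$.

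Evaluate $\varrho$ on analytic curves in $cP_0c^{-1}$ through $1$. For $X$ in a fixed basis of $\Lie P_0$ we obtain $|\eta(\Ad(c)X)|=O(q^{-m})$, with a constant independent of $m$ and $c$. Let $m\to\infty$ and pass to a limit point $c\in C$. Then $\eta$ vanishes on $\Ad(c)\Lie P_0$.
\end{proof}

\begin{cor}\label{cor:center}
Let $MN$ be a parabolic subgroup of $G_{\bar F}$. If $\CT_g(\supp\xi)\otimes\bar F$ contains $\Lie N$, then it contains $\Lie Z(M)$.
\end{cor}

\begin{proof}
Every Borel subgroup $B'$ meets $MN$ in a group containing a maximal torus. That torus contains an $N$-conjugate of $Z(M)$. Thus $\Lie Z(M)\subset\Lie N+\Lie B'$, and Lemma \ref{lem:nil} applies.
\end{proof}

\subsection{Vanishing criteria}
A generalized function $\xi$ on $G$ is \emph{equivariant} if
\[
\xi(h_1gh_2)=\chi(h_1)\chi^\sigma(h_2)\xi(g)\qquad(h_1\in H,\ h_2\in H^\sigma).
\]
We use two standard criteria. The first is \cite[6.9, 6.15]{BZ1}, which holds in every characteristic.

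\begin{lem}\label{lem:BZ}
Let $F$ be non-Archimedean, let an algebraic group act on a variety, and let $X$ be a locally closed invariant set of $F$-points. Fix a character of the group of $F$-points. Suppose each point of $X$ is fixed by an element on which the character is not a positive real number. Then no nonzero distribution on $X$ transforms by this character.
\end{lem}

\begin{lem}\label{lem:unip}
Let $\xi$ be equivariant, and let $Y\subset G$ be a locally closed $H\times H^\sigma$-stable submanifold. Suppose that $\supp\xi\subset Y$ near $y\in Y$. Let $u$ and $u'$ be analytic maps from a neighborhood of $y$ in $Y$ to the unipotent elements of $H$ and $H^\sigma$, with $u(g)g=gu'(g)$. If $\chi(u(y))\ne\chi^\sigma(u'(y))$, then $y\notin\supp\xi$.
\end{lem}

For non-Archimedean $F$ this follows from Lemma \ref{lem:BZ}. For Archimedean $F$ it is \cite[Lemma 3.4]{JSZ}, since a pair of unipotent elements fixing $g$ acts unipotently on $T_gG$.

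\section{Proof of Theorem \ref{thm:main}}\label{sec:reduction}

\subsection{The Gelfand--Kazhdan argument}
The geometric input is the following.

\begin{thm}\label{thm:dist}
Every equivariant coefficient of an irreducible representation of $G$ is $\sigma$-invariant.
\end{thm}

The proof of the Gelfand--Kazhdan criterion uses only the coefficients of the given representation; see \cite[Theorem 2.3]{SZ} and \cite[Section 2.3]{JLX}. So Theorem \ref{thm:dist} gives, for irreducible $\pi$,
\begin{equation}\label{eq:GK}
m(\pi)\cdot\dim\Hom_{H^\sigma}\bigl(\pi^\vee,(\chi^\sigma)^{-1}\bigr)\le1.
\end{equation}

\begin{cor}\label{cor:unitary}
Theorem \ref{thm:main} holds if $\pi$ and $\chi$ are unitary. It holds for all $\pi$ if $F$ is Archimedean.
\end{cor}

\begin{proof}
In the unitary case $\pi^\vee\cong\bar\pi$, and $(H^\sigma,\chi^\sigma)$ is conjugate to $(H,\chi)$. So both factors in \eqref{eq:GK} equal $m(\pi)$.

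For Archimedean $F$, Adams \cite[Theorem 1.2, Corollary 1.4]{Ad} constructs a rational Chevalley involution that takes every irreducible representation to its contragredient. It differs from $g\mapsto\sigma(g)^{-1}$ by an element of $(G/Z)(F)$, hence by an inner automorphism. Again both factors equal $m(\pi)$.
\end{proof}

For non-Archimedean $F$, Theorem \ref{thm:std} will be deduced from Corollary \ref{cor:unitary}. Every irreducible representation is a quotient of a standard module, so Theorem \ref{thm:std}(2) completes the proof of Theorem \ref{thm:main}.

\subsection{Stratification of $G$}
Write $C_w=(Pw\bar P)(F)$, where $w$ has minimal length in its double coset under $\langle s_1,s_2,s_3\rangle$. The cell $C_1=UL\bar U$ is open, and $\sigma(C_w)=C_{w^{-1}}$. When $D$ is split and $x\in W$ is fixed by the Galois group, let $\dot x$ be the lift given by the pinning, and put
\[
Y_x=H\,T\,\dot x\,H^\sigma.
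\]
For a link $\gamma$, let $\alpha_k$ be the element of $A$ orthogonal to $\gamma$. If there is a second link, call it $\gamma'$. The only sets $Y_x$ that we need are those with
\begin{equation}\label{eq:list}
x=s_\gamma,\qquad x=s_\gamma s_k,\qquad x=s_\gamma s_{\gamma'}.
\end{equation}

\subsection{The proof of Theorem \ref{thm:dist}}
Let $\xi_1$ be an equivariant coefficient of an irreducible representation, and put $\xi=\xi_1-\xi_1\circ\sigma$. Then $\xi$ is an equivariant coefficient, and it is odd: $\xi\circ\sigma=-\xi$. We keep this notation through Section \ref{sec:strata}.

\begin{prop}\label{prop:open}
$\xi$ vanishes on $C_1$.
\end{prop}

\begin{prop}\label{prop:cells}
Suppose that $w\ne1$ and that $C_w\cap\supp\xi$ is nonempty and open in $\supp\xi$. Then $D$ is split, $w$ is fixed by the Galois group, and one of the following holds:
\begin{enumerate}
\item $w=s_\gamma s_{\gamma'}$ and $C_w\cap\supp\xi\subset Y_w$;
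\item $w=s_\gamma$ and $C_w\cap\supp\xi\subset Y_w\sqcup Y_{ws_k}$, and $Y_w$ is open in this union.
\end{enumerate}
Each of these sets $Y_x$ is a locally closed submanifold, and the product map $H\times T\times H^\sigma\to Y_x$ is a submersion.
\end{prop}

\begin{prop}\label{prop:strata}
Let $x$ be as in \eqref{eq:list}. If $Y_x\cap\supp\xi$ is open in $\supp\xi$, then it is empty.
\end{prop}

Suppose that $\xi\ne0$, and choose a cell of maximal dimension among those meeting $\supp\xi$. Proposition \ref{prop:open} shows that it is not $C_1$, so Proposition \ref{prop:cells} applies. Now apply Proposition \ref{prop:strata} to $Y_w$ and then, in case (2), to $Y_{ws_k}$. The cell does not meet $\supp\xi$ after all. This proves Theorem \ref{thm:dist}.

\section{Proof of Proposition \ref{prop:open}}\label{sec:open}

\subsection{Reduction to pairs of quaternions}
On $C_1$, the function $\xi$ is determined by an odd, $H_0\times H_0$-equivariant generalized function on $L$. The Galois group fixes at least one element of $A$. Hence $L/Z(L)=PD^\times\times PD_E^\times$, where $E$ is a quadratic \'etale algebra and $D_E=D\otimes E$.

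Let $L'$ be the kernel of the first projection. The product map $H_0\times L'\to L$ is a surjective submersion. So it suffices to treat odd generalized functions on $L'$ that are invariant under conjugation by $H_0$.

Pull these back to $\tilde L=L'\times_{PD_E^\times}D_E^\times$. The derived group of $\tilde L$ is $\SL_1(D_E)$. If $C$ is the quotient torus, then $\tilde L\cong D_E^\times\times_{E^\times}C$, the fiber product being taken over the reduced norm. Conjugation and $\sigma$ act only on the first factor, and $\sigma$ acts there by the main involution. The map $C\to E^\times$ is smooth, with kernel $Z(L)$, so it is locally a projection. Integrate against test functions on its fibers, and multiply by cutoff functions of the reduced norm. Since $D_E\cong D\oplus D$, we are reduced to the next lemma.

\begin{lem}
A distribution on $D\oplus D$ that is invariant under simultaneous conjugation by $D^\times$ is invariant under $(x,y)\mapsto(\bar x,\bar y)$.
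\end{lem}

This is the distributional form of the uniqueness of trilinear forms \cite{Pr1}. We prove it in a way that includes characteristic two.

\subsection{The Archimedean case}
Write $D=F\oplus D_0$, where $D_0$ is the space of elements of trace zero. The claim is that $\mathrm{SO}(D_0)$-invariant distributions on $D_0\oplus D_0$ are $\mathrm O(D_0)$-invariant. For tempered distributions this is \cite[Proposition 1.5]{JSZ}, as $2<\dim D_0$. For a reductive group acting on a smooth affine variety, the vanishing of the equivariant tempered distributions implies that of all equivariant distributions \cite[Theorem 4.0.2]{AG}. The lemma follows.

\subsection{The non-Archimedean case}
By Bernstein localization \cite[1.4]{Be}, we may fix the reduced traces and norms of $x$ and $y$, and the reduced trace of $xy$. The element $z=xy-yx$ satisfies $zx=\bar xz$ and $zy=\bar yz$. So $(x,y)$ is conjugate to $(\bar x,\bar y)$ if $z$ is invertible. The same is true if $z=0$, for then $x$ and $y$ lie in an algebra generated by one element. By Lemma \ref{lem:BZ}, only fibers containing a pair with $z$ nonzero and singular remain.

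For such a pair $D$ is split, and both $x$ and $y$ preserve $\ker z$. They do not commute, so one of them, say $x$, has distinct eigenvalues in $F$. Diagonalize $x$. The diagonal entries of $y$ are then constant on the fiber, and its off-diagonal entries satisfy $vv'=0$. Frobenius descent reduces us to distributions on $\{vv'=0\}$ that are invariant under $(v,v')\mapsto(av,a^{-1}v')$ and odd under $v\leftrightarrow v'$.

On the two punctured axes, such a distribution equals $c\,d^\times v$ and $-c\,d^\times v'$. It kills the difference between the characteristic function of $\mathcal O^2$ and its translate by $\varpi$. This difference is $1_{|v|=1}-1_{|v'|=q}$, so $c=0$. The distribution is therefore supported at the origin. Being odd, it is zero.

\section{Proof of Proposition \ref{prop:cells}}\label{sec:cells}

Fix $g\in C_w\cap\supp\xi$. Put $U_g=U\cap g\bar Ug^{-1}$ and $\fu_g=\Lie U_g$. We write $f$ and $f^\sigma$ also for their differentials.

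\subsection{Separating the two characters}
For $(p,p')\in P\times\bar P$, define a linear form on $\fu_g$ by
\[
\Lambda(p,p')(X)=f(\Ad(p)X)-f^\sigma(\Ad(gp')^{-1}X).
\]
It is the differential of a homomorphism $U_g\to\mathbb G_a$. That homomorphism is a linear form on a vector group quotient of $U_g$ by a split subgroup. So it is surjective on $F$-points whenever $\Lambda(p,p')\ne0$.

The map $(p,p')\mapsto pgp'$ is a submersion onto $C_w$. By Lemma \ref{lem:unip}, $\Lambda$ vanishes on the inverse image of $\supp\xi$.

The support is stable under $U$. By Corollary \ref{cor:center}, $\CT_g(\supp\xi)$ contains $\Lie Z(L)$. By \eqref{eq:pull}, the derivative of $\Lambda$ at $(1,1)$ in the direction $(a,0)$ is zero for every $a\in\Lie Z(L)$. That is, $f([a,X])=0$ for $X\in\fu_g$. Choose $a$ with $d\delta(a)=1$ for all $\delta\in\Delta\setminus A$. It acts as the identity in degree two, so
\begin{equation}\label{eq:sep}
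f|_{\fu_g}=0.
\end{equation}

\subsection{The possible cells}
Over a separable closure, write $g=u\ell\dot w\ell'\bar u$ with $u\in U$, $\bar u\in\bar U$ and $\ell,\ell'\in L$. Put $\zeta=wh$. By \eqref{eq:sep}, the form $f\circ\Ad(\ell)$ vanishes on $\fg_\beta$ for each $\beta$ of degree two with $\beta(\zeta)<0$. By the minimality of $w$, both $wA$ and $w^{-1}A$ consist of positive roots. In particular, $\alpha_m(\zeta)\ge0$.

We claim that $\beta(\zeta)\ge0$ for all $\beta\in\Psi$. This is clear for the simple roots orthogonal to $A$. If $(\gamma+\alpha_i)(\zeta)<0$, then also $\gamma(\zeta)<0$. The nondegenerate pairing $f\circ\Ad(\ell)$ on $V_i\otimes V_j$ would then vanish on $\fg_\gamma+\fg_{\gamma+\alpha_i}$, which is $V_i$ tensored with a line. This is impossible, and the claim follows.

Thus for $\beta\in\Psi$, the root $w^{-1}\beta$ is positive or lies in $-A$. The second case is excluded because $wA$ is positive. So $w^{-1}$ sends $\Psi\cup A$ to positive roots, and Lemma \ref{lem:roots}(1) gives $\Inv(w^{-1})\subset\Phi_{-1}$. The same argument at $\sigma(g)\in\supp\xi$ gives $\Inv(w)\subset\Phi_{-1}$. By Lemma \ref{lem:weyl}(2), $w$ is $s_\gamma$ or $s_\gamma s_{\gamma'}$. It is fixed by the Galois group because $C_w$ is nonempty.

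\subsection{Normal forms}
Let $S$ be the set of $m$ such that $\alpha_m$ is adjacent to a link occurring in $w$. The image of $P\cap g\bar Pg^{-1}$ in $L$ is a parabolic $F$-subgroup. It is the stabilizer of the lines $\ell_mv_-\subset V_m$ for $m\in S$. Here $v_-$ is a lowest weight vector and $\ell_m$ is the $m$-th component of $\ell$.

For a link $\gamma$ occurring in $w$, condition \eqref{eq:sep} on $\fg_\gamma$ says that $\det(\ell_iv_-,\ell_jv_-)=0$. So all these lines coincide. Their common value defines a Borel $F$-subgroup of $H_0/Z$. Therefore $D$ is split, and we may take $u,\ell,\ell',\bar u$ rational.

Let $N_S$ and $\bar N_S$ be the products of the root groups of $\alpha_m$ and of $-\alpha_m$, for $m\in S$. Let $L_w=T$ if $w=s_\gamma s_{\gamma'}$, and $L_w=T\varphi_k(\SL_2)$ if $w=s_\gamma$. We have shown that $\ell\in H_0L_w\bar N_S$. Applying this to $\sigma_0(g)$ gives $\ell'\in N_SL_wH_0$. Since
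\begin{equation}\label{eq:absorb}
\dot w^{-1}\bar N_S\dot w\subset\bar U,\qquad\dot wN_S\dot w^{-1}\subset U,
\end{equation}
we obtain $g\in HL_w\dot wH^\sigma$. This proves (1).

For (2), use the Bruhat decomposition $L_w=\bar N_kTN_k\sqcup T\dot s_kN_k$, where $N_k$ and $\bar N_k$ are the root groups of $\pm\alpha_k$. We have $\bar N_k\subset H_0\bar N_S$ and $N_k\subset N_SH_0$. By \eqref{eq:absorb}, these factors are absorbed into $H$ and $H^\sigma$. The two Bruhat cells give $Y_w$ and $Y_{ws_k}$.

Finally, each $Y_x$ is cut out of $C_w$ by the coincidence of the lines on each side and by the choice of a Bruhat cell of $L_w$. These are smooth locally closed conditions. Every decomposition above can be made analytically in local charts, which gives the assertion about submersions.

\section{Proof of Proposition \ref{prop:strata}}\label{sec:strata}

Let $\Sigma=\{t\in T:t\dot x\in\supp\xi\}$. We must show that $\Sigma$ is empty. Put
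\[
n_0(z)=\varphi\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad\bar n_0(z)=\varphi\begin{pmatrix}1&0\\z&1\end{pmatrix},
\]
and let $e_0,\bar e_0\in\fh$ be their derivatives at $z=0$. Let $u_\beta$ denote the root homomorphisms.

\begin{lem}\label{lem:derive}
Let $R$ be a nonzero regular function on $T$, defined over $F$, whose constituent characters have pairwise distinct differentials. If $R$ vanishes on $\Sigma$, then $\Sigma$ is empty.
\end{lem}

\begin{proof}
Let $y=t\dot x$ with $t\in\Sigma$. The space $\CT_y(\supp\xi)$ contains $\fh+\Ad(y)\fh^\sigma$. So it contains $\fu$, the vector $\bar e_0$, and $\Lie\bar N_S$ by \eqref{eq:absorb}. As $|S|\ge2$, it contains the nilradical of a Borel subalgebra containing $\ft$. By Corollary \ref{cor:center} it contains $\ft$, and hence all of $T_yY_x$.

Apply \eqref{eq:pull} to the submersion $H\times T\times H^\sigma\to Y_x$. We get $\CT_t(\Sigma)=\ft$ for all $t\in\Sigma$. So the regular functions vanishing on $\Sigma$ are stable under the invariant derivations of $T$. These derivations separate the constituents of $R$. Hence some character of $T$ vanishes on $\Sigma$, and $\Sigma$ is empty.
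\end{proof}

If $\alpha_m$ is adjacent to $\gamma$, then $s_\gamma\alpha_m=\alpha_m+\gamma\in\Psi$, unless $\alpha_m$ is the long simple root of a factor of type $C$. In that case $s_\gamma\alpha_m$ has degree four. There is at most one such exceptional index $m$.

\subsection{Case $x=s_\gamma s_{\gamma'}$}
Number $A$ so that $\alpha_2$ is adjacent to both links, and let $y=t\dot x$. Then
\[
y^{-1}\bar n_0(z)y=\prod_mu_{-x\alpha_m}(\pm\alpha_m(t)z)\in\bar U.
\]
The root $x\alpha_2$ has degree four. So the value of $f^\sigma$ on this element is $zR(t)$, where $R=c_1\alpha_1+c_3\alpha_3$ is a linear combination of two characters with $(c_1,c_3)\ne(0,0)$. On the other hand $\chi(\bar n_0(z))=1$. By Lemma \ref{lem:unip}, $R$ vanishes on $\Sigma$. Lemma \ref{lem:derive} applies.

\subsection{Case $x=s_\gamma s_k$}
Let $y=t\dot x$. Then $y^{-1}\bar n_0(z)y=\bar v\,u_{\alpha_k}(z')$, where $z'=\pm\alpha_k(t)z$ and
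\[
\bar v=\prod_{m=i,j}u_{-s_\gamma\alpha_m}(\pm\alpha_m(t)z)\in\bar U.
\]
Put $v=y\,u_{\alpha_i}(z')u_{\alpha_j}(z')\,y^{-1}\in U$. Then
\[
\bar n_0(z)v\cdot y=y\cdot\bar v\,n_0(z'),
\]
and both outer factors are unipotent. We have $f(v)-f^\sigma(\bar v)=zR(t)$. Here $R$ is a combination, with nonzero coefficients, of the characters $\alpha_m$ and $\alpha_k+\alpha_m+\gamma$ for the non-exceptional $m\in\{i,j\}$. Their differentials are distinct. Lemmas \ref{lem:unip} and \ref{lem:derive} apply again.

\subsection{Case $x=s_\gamma$, $F$ non-Archimedean}
For $y=t\dot x$, a rank one computation gives
\[
\sigma_0(y)=\dot x^{-1}t=\gamma^\vee(-\gamma(t)^{-1})\,y.
\]
Let $t_0\in T\cap H_0$ lift $\mu(-\gamma(t))\in T/Z$. Since $\gamma(\mu)=-1$, we have
\[
t_0yt_0^{-1}=\gamma^\vee(\gamma(t_0))\,y=\sigma_0(y).
\]
So $\sigma(y)$ is conjugate to $y$ under $H_0$, and conjugation by $H_0$ preserves $\xi$.

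Extend the action of $H\times H^\sigma$ by $\sigma$, and extend the character by giving $\sigma$ the value $-1$. Then every point of $Y_x$ is fixed by an element of character $-1$. Near $Y_x$, the function $\xi$ is a distribution on $Y_x$. It vanishes by Lemma \ref{lem:BZ}.

\subsection{Case $x=s_\gamma$, $F$ Archimedean}
Here transversal derivatives must be controlled. We use the Casimir operator, in the spirit of \cite{Sh} and \cite{JSZ}.

Put $Y=Y_x$ and $y=t\dot x$. A nondegenerate invariant form on $\fg$ identifies the conormal space of $Y$ at $y$ with
\[
\fn_y=(\fh+\ft+\Ad(y)\fh^\sigma)^\perp\subset\fp\cap\Ad(y)\bar\fp.
\]
Its elements have no component in $\ft$. The only root spaces of $\fp\cap\Ad(y)\bar\fp$ that lie outside $\fu+\Ad(y)\bar\fu$ are those of $\pm\alpha_k$. Orthogonality to $\bar e_0$ and to $\Ad(y)e_0$ removes these two components. Hence
\begin{equation}\label{eq:conormal}
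\fn_y\subset\fu+\Ad(y)\bar\fu\subset T_yY.
\end{equation}
Let $B\in\fg_{\alpha_i}+\fg_{\alpha_j}$ be a nonzero rational vector orthogonal to $\bar e_0$. Both of its components are nonzero, and $\Ad(y)B\in\fn_y\cap\fu$. The function $R(t)=f(\Ad(y)B)$ is a nonzero combination of the characters $s_\gamma\alpha_i$ and $s_\gamma\alpha_j$. By Lemma \ref{lem:derive}, it suffices to show that $y\notin\supp\xi$ when $R(t)\ne0$.

Regard $G$ as a real algebraic group, and let $\Omega$ be the Casimir operator of the real part of the form. It commutes with $\sigma$, so $\xi$ is an eigenfunction of $\Omega$. Put $\omega=2\mu+h$. Then $\gamma(\omega)=0$. Conjugation by the one-parameter group $\omega$ therefore fixes $y$, and it preserves $Y$ and $\Omega$.

Let $E_r$ be a basis of $\omega$-eigenvectors for the vector fields generated by the left action of $U$ and the right action of $\bar U$. We have $E_r\xi=c_r\xi$ for constants $c_r$, and $c_r=0$ unless $E_r$ has weight $\pm2$.

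Along $Y$, the $E_r$ span a bundle of constant rank. By \eqref{eq:conormal}, the symbol of $\Omega$ maps the conormal bundle into it. So on an $\omega$-stable affine neighborhood of $y$ we can write
\[
\Omega=\sum_rV_rE_r+\Omega',
\]
where the $V_r$ are algebraic vector fields and the symbol of $\Omega'$ along $Y$ lies in $\Sym^2(TY)$. Projecting to weight components, we may take each $V_r$ of weight opposite to that of $E_r$. Then $\Omega'$ is $\omega$-invariant.

Let $\mathcal N$ be the complexified normal bundle of $Y$. Suppose that $\xi$ has transversal order at most $n$ near $y$. Its transversal symbol $s$ is a distribution on $Y$ with values in $\Sym^n\mathcal N$, up to a line bundle.

Consider the second order terms of $\Omega'$. Each is either a product of two tangential fields or has a coefficient vanishing on $Y$. So $\Omega'$ raises the transversal order by at most one. Moreover, the terms that do raise it involve no tangential derivative. Thus $\Omega'$ acts on symbols through a bundle map $\mathcal D:\Sym^n\mathcal N\to\Sym^{n+1}\mathcal N$. The eigenvalue equation gives
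\[
(\nu+\mathcal D)s=0,\qquad\nu=\sum_rc_rV_r\bmod TY.
\]

At $y$, the map $\mathcal D$ preserves $\omega$-weights, and $\nu$ is a sum of vectors of weights $2$ and $-2$. We check that $\nu(y)\ne0$. For $\eta\in\fn_y$ we have $\sum_r\langle\eta,V_r\rangle E_r(y)=2\eta$. The lift of $\eta$ to $\fu\oplus\bar\fu$ is unique up to $\fu\cap\Ad(y)\bar\fu=\fg_\gamma$, on which both characters vanish. So for $z\in F$, the pairing of $\nu(y)$ with $z\Ad(y)B$ is a nonzero constant times $d\psi(zR(t))$. This is nonzero for some $z$.

Since $\Sym\mathcal N_y$ is an integral domain, consideration of the highest or lowest weight component shows that $\nu+\mathcal D$ is injective at $y$. It is then injective near $y$, so $s=0$ there. Descending induction on $n$ gives $\xi=0$ near $y$. This completes the proof of Proposition \ref{prop:strata}.

\section{Proof of Theorem \ref{thm:std}}\label{sec:std}

From now on $F$ is non-Archimedean and $\chi_0$ is unitary. We work with the conjugate pair $(H^\sigma,\chi^\sigma)$. Put $\Gamma=H_0(F)/Z(F)$ and
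\[
V(\pi)=\pi_{\bar U,\chi^\sigma}\otimes\chi_0^{-1}.
\]
The functor $V$ is exact, and $\operatorname{Ext}^i_{H^\sigma}(\pi,\chi^\sigma)$ is dual to the smooth homology group $\RH_i(\Gamma,V(\pi))$. If $D$ is a division algebra, then $\Gamma$ is compact and (1) is clear. So in Sections \ref{ss:orbit} and \ref{ss:ext} we assume that $\Gamma=\PGL_2(F)$.

The action of $\Gamma$ on its tree shows that $\RH_i(\Gamma,-)=0$ for $i\ge2$. So we need only treat $\RH_1$. Let $B_0=T_0N_0$ be the upper triangular subgroup of $\Gamma$. For a subgroup $S$, write $\delta_S$ for the absolute value of the determinant of the adjoint action on $\Lie S$. We use Shapiro's lemma
\[
\RH_1(\Gamma,\ind_S^\Gamma E)=\RH_1(S,E\otimes\delta_S^{-1}),
\]
together with
\begin{equation}\label{eq:homology}
\RH_1(T_0,E)=E^{T_0},\quad\RH_1(B_0,E)=(E_{N_0})^{T_0},\quad\RH_1(\Gamma,E)\hookrightarrow\RH_1(B_0,E\otimes\delta_{B_0}^{-1}).
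\end{equation}
The last injection comes from $E\hookrightarrow E\otimes C^\infty(\mathbb P^1)$ and the vanishing of $\RH_2$.

\subsection{The contribution of one orbit}\label{ss:orbit}
Let $Q'=MN'\supset Q$ be a parabolic $F$-subgroup, defined by a dominant cocharacter $\zeta_{Q'}$. Write $I=\Ind_{Q'}^G\Pi$, where $\Pi=\Ind_{Q\cap M}^M\tau_\lambda$. For an $H^\sigma$-orbit $O$ in $Q'\backslash G$, let $I_O$ be the corresponding space of compactly supported sections.

\begin{lem}\label{lem:orbit}
Let $O$ be the orbit of $\dot x$, where $x\in W$ is fixed by the Galois group, and put $\zeta=x^{-1}\zeta_{Q'}$. Assume that either all $\alpha_m(\zeta)\ge0$, or exactly one $\alpha_m(\zeta)$ is negative and at least one is positive. If $\langle\lambda,\theta\rangle\ge0$ for all $\theta\in W_Mx\mu$, then $\RH_1(\Gamma,V(I_O))=0$.
\end{lem}

\begin{proof}
Write $\dot x^{-1}Q'\dot x=Q_x=M_xN_x$, and regard $\Pi$ as a representation of $M_x$. The stabilizer of the base point is $S\ltimes(\bar U\cap Q_x)$. In the first case $S/Z$ is $\Gamma$ or $B_0$, and we put $\varepsilon=1$. In the second case $S/Z=T_0$, and we put $\varepsilon=0$.

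We have $V(I_O)=0$ unless $\chi^\sigma$ is trivial on $\bar U\cap N_x$, that is, unless
\begin{equation}\label{eq:relevant}
\beta(\zeta)\ge0\qquad\text{for all }\beta\in\Psi.
\end{equation}
Assume \eqref{eq:relevant}. For a link $\gamma$, at least one of its neighbors $\alpha_i,\alpha_j$ is nonnegative on $\zeta$, so $(\gamma+\alpha_i+\alpha_j)(\zeta)\ge0$. By Lemma \ref{lem:roots}(1), every root in $\Phi_1$ of positive degree is then nonnegative on $\zeta$.

For $a,b\in\{+,0,-\}$, let $n_{ab}$ be the number of $\beta\in\Phi_1$ such that $\beta(h)$ has sign $a$ and $\beta(\zeta)$ has sign $b$. Then
\begin{equation}\label{eq:counts}
n_{+-}=0,\qquad n_{0-}=1-\varepsilon,\qquad\sum_bn_{0b}=3,\qquad\sum_bn_{+b}=\sum_bn_{-b}.
\end{equation}
Say that an eigenvector of the torus $(2\mu)(F^\times)$ has \emph{exponent} $e$ if $(2\mu)(a)$ acts on it by a scalar of absolute value $|a|^{2e}$.

\smallskip\noindent\emph{Step 1: an eigenvector.}
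Put $E_0=\Pi_{\bar U\cap M_x,\chi^\sigma}$. Then $V(I_O)$ is compactly induced from the representation $E_0\otimes\delta_{Q_x}^{1/2}\delta_{\bar U\cap Q_x}^{-1}\chi_0^{-1}$ of $S/Z$. Suppose that its first homology is nonzero. By \eqref{eq:homology}, there is an eigenvector in $(E_0)_{N_0}$ if $\varepsilon=1$, or in $E_0$ if $\varepsilon=0$, of exponent
\[
e_0=\varepsilon+(n_{-+}+n_{-0}-n_{+0})-\tfrac12(n_{++}+n_{0+}+n_{-+}-n_{0-}-n_{--}).
\]
The three terms come from $N_0$, from $\bar U\cap Q_x$ and from $N_x$.

\smallskip\noindent\emph{Step 2: exchange of roots} (cf.\ \cite[Chapter 7]{GRS}).
For even $c\ge0$, let $R_c\subset M_x$ be the unipotent group whose roots are those positive on $c\mu-h$. Give it the character $\psi_c$ that agrees with $\chi^\sigma$ on the root groups in $\Phi_0$ and is trivial on the others. Put $E_c=\Pi_{R_c,\psi_c}$; for $c=0$ this agrees with Step 1.

Let $X_c$ and $Y_c$ be the vector subgroups of $M_x$ corresponding to $J_c\cap\Lie M_x$ and $\bar J_{c+2}\cap\Lie M_x$. With $R'=R_c\cap R_{c+2}$, we have $R_c=R'Y_c$ and $R_{c+2}=R'X_c$. In the grading by $(c+1)\mu-h$, the groups $X_c$ and $Y_c$ make up degree one and $R'$ makes up the higher degrees. So $X_c$ and $Y_c$ act on $\Pi_{R',\psi_c}$ through a Heisenberg group, with commutator $\psi(f^\sigma([X,Y]))$.

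This pairing embeds $Y_c$ in the dual of $X_c$. To see this, let $Y\in Y_c$ pair trivially with $X_c$, and consider the form $f^\sigma([\,\cdot\,,Y])$ on $J_c$. By \eqref{eq:relevant}, it vanishes on the root spaces that are positive on $\zeta$. If $c>0$, no root of $J_c$ is negative on $\zeta$, so the form is zero. If $c=0$, at most one root is negative. The form also kills the diagonal nilpotent element of $\fh$, because $f^\sigma$ is $N_0$-invariant. So it is zero in this case too. Lemma \ref{lem:roots}(3) now gives $Y=0$.

Let $X_c^0\subset X_c$ be the annihilator of $Y_c$. For $c=0$ and $\varepsilon=1$, it contains the image of $N_0$ in $M_x$. By the Stone--von Neumann theorem, the $X_c^0$-coinvariants of $\Pi_{R',\psi_c}$ form the space of compactly supported smooth functions on $X_c/X_c^0$ with values in $(E_c)_{X_c^0}$. Integrating over $X_c/X_c^0$ gives an isomorphism
\[
(E_c)_{X_c^0}\cong E_{c+2},
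\]
which raises exponents by $\dim Y_c$.

A smooth eigenvector of the torus is fixed by $X_c^0$, because the torus expands this group. So it has nonzero image in the coinvariants. By induction, $E_c$ contains an eigenvector of exponent $e_0+n_{+0}$ for large $c$.

\smallskip\noindent\emph{Step 3: the exponent.}
For large $c$, the space $E_c$ is a quotient of the Jacquet module of $\Pi$ along the parabolic subgroup of $M_x$ defined by $\mu$. By \eqref{eq:counts}, the normalized Jacquet module therefore has the central exponent
\[
e_0+n_{+0}-\tfrac12(n_{+0}+n_{00}+n_{-0})=\varepsilon-\tfrac12(n_{0+}+n_{00}-n_{0-})=-\tfrac12.
\]
On the other hand, the geometric lemma \cite{BZ2} expresses this Jacquet module through the Jacquet modules of $\tau_\lambda$ along the cocharacters $\theta\in W_Mx\mu$. By Casselman's criterion for the tempered representation $\tau$, each exponent is at least $\langle\lambda,\theta\rangle\ge0$ for some such $\theta$. This is a contradiction.
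\end{proof}

\subsection{Proof of part (1)}\label{ss:ext}
The group $H^\sigma$ has finitely many orbits on $Q\backslash G$. The orbits in a cell $Qw\bar P$ correspond to the orbits of $\Gamma$ on a flag variety of $L$, which geometrically is a product of at most three projective lines. If the stabilizer in $\Gamma$ is compact, the orbit contributes nothing to $\RH_1$.

In every other orbit, the coordinates are rational points of $\mathbb P^1$ taking at most two values. Such an orbit has a representative $\dot x$ as in Lemma \ref{lem:orbit}, with $Q'=Q$. Since $W_{M_Q}$ fixes $\lambda$, the hypothesis of the lemma is simply $\langle\lambda,x\mu\rangle\ge0$. There are three cases.
\begin{itemize}
\item[(a)] All $\alpha_m(\zeta)\ge0$. Then $\langle\lambda,x\mu\rangle=\frac12\sum_m\langle\lambda,x\alpha_m^\vee\rangle\ge0$.
\item[(b)] One value is positive, one is negative and one is zero. Then $xs_1s_2s_3$ represents the same orbit and changes the sign of $x\mu$. So the lemma applies to one of the two representatives.
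\item[(c)] $\alpha_k(\zeta)<0$, and $\alpha_i(\zeta),\alpha_j(\zeta)>0$.
\end{itemize}
Call an orbit \emph{bad} if it is of type (c), satisfies \eqref{eq:relevant}, and has $\langle\lambda,x\mu\rangle<0$. Only bad orbits can have nonzero $\RH_1$. If there are none, we are done. Otherwise we shall gather them into a single orbit for a larger parabolic subgroup. This follows the idea of \cite{MW} of adapting the parabolic subgroup to the exponents.

Put $\theta_k=s_k\mu=\mu-\alpha_k^\vee$. For a bad orbit, write $x=ws_k$, with $w$ of minimal length in $W_{M_Q}w$. Then $\Inv(w)$ is the set of positive roots that are negative on $s_k\zeta$. The cocharacter $s_k\zeta$ is positive on $A$. By \eqref{eq:relevant}, it is nonnegative on the links adjacent to $\alpha_k$, and hence on all of $\Psi$. So $\Inv(w)\subset\Phi_{-1}$, and $\Inv(w)$ contains no link adjacent to $\alpha_k$.

Delete the links adjacent to $\alpha_k$ from $\Delta$, and let $\Delta'$ be the union of the components containing $\alpha_i$ and $\alpha_j$. By Lemma \ref{lem:weyl}(1), the support of $w$ lies in $\Delta'$. The table leaves three possibilities for $\Delta'$. In each we define a sequence $\delta_1,\dots,\delta_N$ of distinct roots of $\Delta'$.
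\begin{itemize}
\item If $\Delta'=\{\alpha_i,\alpha_j\}$, the sequence is empty.
\item If $\Delta'$ has type $D_n$ with fork ends $\alpha_i,\alpha_j$, the sequence consists of the other nodes, in order starting from the link.
\item If $\Delta'$ has type $C_3$ with $\alpha_j$ long, the sequence is the link followed by $\alpha_j$.
\end{itemize}
Put $\theta^{(r)}=\theta_k+\delta_1^\vee+\dots+\delta_r^\vee$. A direct check shows that the only root of $\Delta'$ that is negative on $\theta^{(r)}$ is $\delta_{r+1}$, and that there is none if $r=N$. As $\theta_k$ and $\mu$ agree on $\Delta'$, Lemma \ref{lem:weyl}(1) gives
\[
w=s_{\delta_r}\cdots s_{\delta_1},\qquad x\mu=\theta^{(r)}\qquad\text{for some }r.
\]
In particular, $\langle\lambda,\theta_k\rangle<0$. The sum of two different $\theta_m$ is a simple coroot, so all bad orbits have the same $k$.

Now let $r$ be maximal with $\langle\lambda,\theta^{(r)}\rangle<0$. Let $M$ be the standard Levi subgroup obtained by deleting $\alpha_k$ and, if $r<N$, also $\delta_{r+1}$. It is defined over $F$, because these choices are canonical. The deleted coroots are positive on $\lambda$, since $\theta_k+\alpha_k^\vee=\mu$ and $r$ is maximal. So $M\supset M_Q$, and $M$ is the Levi factor of some $Q'\supset Q$.

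The coweight $\theta^{(r)}$ is dominant for $M$. For roots in $\Delta'$ we have just seen this. A link $\gamma$ adjacent to $\alpha_k$ has $\gamma(\theta^{(r)})=\gamma(\theta^{(r)}+\alpha_k^\vee)+1\ge0$, because $\theta^{(r)}+\alpha_k^\vee\in W\mu$. The remaining simple roots of $M$ vanish on $\theta^{(r)}$. Since $\delta_1,\dots,\delta_r$ are roots of $M$ and $\lambda$ is dominant, it follows that
\begin{equation}\label{eq:negative}
\langle\lambda,\theta\rangle<0\qquad\text{for all }\theta\in W_M\theta^{(r)}=W_M\theta_k.
\end{equation}

Let $O$ be the orbit of $\dot s_k$ in $Q'\backslash G$. It is open. Its inverse image in $Q\backslash G$ contains all the bad orbits, since their elements $w$ lie in $W_M$. We choose another representative $x$ of $O$.
\begin{itemize}
\item If $\alpha_i$ and $\alpha_j$ are both roots of $M$, take $x=1$. Then $x\mu=-s_is_j\theta_k$.
\item Otherwise $\delta_{r+1}=\alpha_j$, and we take $x=s_j$. Then $x\mu=-s_i\theta_k$.
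\end{itemize}
In both cases $W_Mx\mu=-W_M\theta_k$. By \eqref{eq:negative} and Lemma \ref{lem:orbit}, $\RH_1(\Gamma,V(I_O))=0$. The quotient $I/I_O$ is filtered by orbits on $Q\backslash G$ that are not bad. Hence $\RH_1(\Gamma,V(I))=0$, which proves (1).

\subsection{Proof of parts (2) and (3)}
Here $D$ is arbitrary. Let $\mathcal X$ be the identity component of the group of unramified characters of $M_Q(F)$ trivial on $Z(F)$, and put $R=\BC[\mathcal X]$. Let $I_R$ be the universal family of the representations $I_z=\Ind_Q^G(\tau\otimes z)$. Put $\CM=\RH_0(\Gamma,V(I_R))$. This is a countably generated $R$-module, and its fiber at $z$ has dimension $m(I_z)$. Let $\rho$ be its generic rank.

We first show that $m(I(\tau,\lambda))\le\rho$. Choose a formal curve $\lambda+\epsilon\nu$ in $\mathcal X$ with $\nu$ generic, so that $R$ embeds in $R'=\BC[[\epsilon]]$. Consider the exact sequence
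\[
0\to I_R\otimes_RR'\xrightarrow{\ \epsilon\ }I_R\otimes_RR'\to I(\tau,\lambda)\to0.
\]
By (1), multiplication by $\epsilon$ is injective on $\CM\otimes_RR'$. Take elements of $\CM$ that are independent in the fiber at $\lambda$. A linear relation among them over $R'$ could be divided by $\epsilon$ until it was nontrivial modulo $\epsilon$. So they are independent over $R'$, and hence over $R$. This proves the inequality.

Next we show that $\rho\le1$. Suppose that $v_1,v_2\in\CM$ are independent over $R$. The quotient $\CM/(Rv_1+Rv_2)$ is a countable union of finitely generated modules, each of which is free on a nonempty Zariski open set. So $v_1$ and $v_2$ are independent in the fiber at every $z$ outside a countable union of proper subvarieties. This is Bernstein's countability argument. By generic irreducibility \cite[VI.8.5]{Re}, we can choose such a $z$ that is unitary and has $I_z$ irreducible. Then $m(I_z)\ge2$, contrary to Corollary \ref{cor:unitary}. This proves (2), and with it Theorem \ref{thm:main}.

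For (3) we use the following result of \cite{AAG} and \cite[Appendix B]{AGS}, as stated in \cite[Theorem 3.2]{AS}. Suppose that a minimal parabolic subgroup has finitely many orbits on $G/H$, and that all irreducible representations have finite multiplicity. Then $(\ind_H^G\chi^{-1})^K$ is finitely generated over the Hecke algebra of $K$, for every open compact subgroup $K$.

The first hypothesis holds in characteristic zero because $H$ is spherical, and the second is Theorem \ref{thm:main}. Now $\CM$ is the space of $G$-coinvariants of $\ind_H^G\chi^{-1}\otimes I_R$. For small $K$, the family $I_R$ is generated by the finitely generated $R$-module $I_R^K$. So $\CM$ is finitely generated over $R$, and every fiber has dimension at least $\rho$. Thus $m(I(\tau,\lambda))=\rho$ on the whole closed chamber, including $\lambda=0$. This proves (3).

\subsection{Proof of Corollary \ref{cor:jiang}}
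After a twist we may assume that $\chi_1$ is unitary. Then $\pi=I(\tau,\lambda)$, with $\tau=\rho_1\otimes\dots\otimes\rho_r$ and $\lambda=(s_1,\dots,s_r)$ trivial on the center. The representation $\pi^0=\rho_1\times\dots\times\rho_r$ is irreducible and tempered. Theorem \ref{thm:std}(3), applied to $\GL_6(F)$ and to $\GL_3(D)$, gives
\[
m(\pi)=m(\pi^0),\qquad m(\pi_D)=m(\pi^0_D).
\]
Wan's theorem for tempered representations \cite[Theorem 1.2]{W1} states that $m(\pi^0)+m(\pi^0_D)=1$. The corollary follows.

\end{document}
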